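\documentclass[runningheads]{llncs}
\usepackage{amsmath,amsfonts}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Route Trees or A Short Proof of the Bend Bound for Extending a Connected Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Route Trees}
\institute{}
\maketitle

\begin{abstract}
Mchedlidze and Urhausen proved that a straight-line drawing of an induced connected subgraph of a plane graph has an extension with at most $\min\{h/2,\beta+\log_2(h)+1\}$ bends per edge, and that this is tight up to an additive constant. Here $h$ is the largest size and $\beta$ the largest star complexity of a pre-drawn face. We give a simpler proof of the bound and of its tightness. The logarithmic term comes from repeatedly halving the boundary of a face, so that no crossings ever have to be resolved.
\end{abstract}

\section{Introduction}

Let $G$ be a plane graph, and suppose that a subgraph $H$ has already been given a planar straight-line drawing $\Gamma_H$. We want to add the rest of $G$, keeping its embedding and using few bends on each edge.

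When $H$ consists of all $n$ vertices and no edges, Pach and Wenger~\cite{PW} achieved $120n$ bends per edge, which Badent et al.~\cite{BDL} reduced to $3n+2$. For arbitrary $H$, Chan et al.~\cite{Chan} achieved $72|V(H)|$. If the embedding is free, deciding whether bends can be avoided altogether is NP-hard~\cite{Pat}, even for biconnected $H$~\cite{And}.

For induced connected $H$, Mchedlidze and Urhausen~\cite{MU} obtained the bound $\min\{h/2,\beta+\log_2(h)+1\}$ and showed that it is tight up to an additive constant. We know of no other proof of their theorem. They join the vertices of a face to a common center by polylines with at most $\beta$ bends and then untangle these in three stages. A rerouting procedure removes the ``avoidable'' intersections. A topological lemma shows that some remaining intersection comes first on both of its curves. Finally, groups of curves are merged at such intersections. To draw the graph they use visibility polygons, the theorem of Hong and Nagamochi~\cite{HN} on star-shaped boundaries, and a canonical ordering.

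Our proof needs none of these steps. We grow a tree in rounds. In each round the middle vertex of every unconnected stretch of the boundary walks greedily towards the center and stops when it hits the tree. The tree itself keeps the walks of one round apart, and a single inequality shows that a round costs one bend. We need no general position, and faces with repeated vertices are covered throughout.

Several ideas are taken from earlier work. From~\cite{MU} we keep the plan of routing to a center in each face, the walk along the boundary that gives $h/2$, the placement of a new vertex far out on a bisector, and the ideas behind both lower bounds: a zigzag corridor, and a recursive fork whose sight lines cross. A logarithmic price for disjointness already appears in the work of Gupta and Wenger~\cite{GW}, who join $k$ pairs of vertices of a polygon, of total link distance $L$, by disjoint paths with $O(L+k\log k)$ links in all. Our levels are a discrete form of the layering by link distance used by Suri~\cite{Suri}. Edges are routed alongside a tree in~\cite{PW,Chan}, a subgraph is drawn inside a small disc in~\cite{Chan,HJL}, and keeping unfinished edges as rays is familiar from orthogonal drawing~\cite{BK}.

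\medskip\noindent{\bf Contribution and Outline.}
Section~\ref{s:prelim} defines route trees. Section~\ref{s:draw} turns a route tree of depth $k$ into a drawing with $k+1$ bends per edge (Lemma~\ref{l:draw}). Section~\ref{s:bounds} states the lower bounds and constructs shallow route trees; the halving argument is Lemma~\ref{l:log}. Section~\ref{s:main} deduces the theorem. The two lower bounds are proved in the appendix.

\section{Preliminaries}\label{s:prelim}

\paragraph{Instances and Extensions.}
An \emph{instance} $(G,\Gamma_H)$ consists of a simple plane graph $G$ and a planar straight-line drawing $\Gamma_H$, respecting the embedding, of an induced connected subgraph $H$. An \emph{extension} is a planar polyline drawing of $G$ that contains $\Gamma_H$ and has the given embedding, including the outer face. We assume that $H$ has an edge, since otherwise no bends are needed~\cite{Fary}.

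We use the fact that a bounded face can be triangulated by diagonals, and the following classical theorem. It is often stated for internally triangulated graphs, and the general case follows by adding edges.

\begin{theorem}[Tutte~\cite{Tutte}, see also~\cite{CEGL}]\label{t:tutte}
If the outer face of a plane graph is bounded by a cycle, then every drawing of this cycle as a strictly convex polygon with the same orientation extends to a planar straight-line drawing of the plane graph.
\end{theorem}

\paragraph{Faces and Routes.}
Let $f$ be a face of $\Gamma_H$, taken as an open set. Its \emph{corners} are the angles between consecutive edges of its boundary walk, and its \emph{size} is the number of corners. Different corners at one vertex count as different points. Since $H$ is connected, $f$ and its boundary then form a closed disc, if we add the point $\infty$ to the outer face.

A \emph{center} $p$ is a point of $f$ if $f$ is bounded, and is $\infty$ otherwise. A \emph{route} is a simple polyline from a corner to $p$ that lies in $f$ except for its start. Its straight pieces are its \emph{links}. If $p=\infty$, the last link is a ray. The \emph{star complexity} of $f$ is the least $\beta$ such that, for some center, every corner has a route with at most $\beta$ bends. For a simple polygon this is the (outer) star complexity of~\cite{MU}. There an open set of centers is required, which is equivalent, as a finite center can be moved slightly.

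A \emph{route tree} is a set of routes from distinct corners to a common center, such that two routes that meet coincide from there on. It is \emph{spanning} if every corner has a route. Its \emph{depth} is the largest number of bends on one of its routes.

\section{Drawing along a route tree}\label{s:draw}

We may assume that $G$ is connected and has no cut vertex outside $H$. Otherwise we repeatedly add an edge, across a face, between two components of $G$ or of $G-v$ with $v\notin V(H)$. As $H$ lies in a single component, it remains induced. The added edges are deleted from the final drawing.

Fix a face $f$ and a spanning route tree of depth $k$. If $f$ is bounded, let $C$ be a circle around $p$ whose disc lies in $f$ and meets only last links, and cut the routes at $C$. Otherwise let $C$ be the circle of directions at infinity. We first draw the beginning, or \emph{stub}, of each edge of $G$ that leads from $H$ into $f$.

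\begin{lemma}\label{l:stubs}
The stubs can be drawn as polylines with at most $k$ bends that lead from their corners to distinct points of $C$ and are disjoint except for common starts.
\end{lemma}

\begin{proof}
Take one copy of the route of a corner for each edge leaving that corner. We detach these copies one at a time. Start at a point of $C$ where an undetached copy ends, and walk backwards along the undetached copies, always taking the branch that is leftmost with respect to the forward direction. Rays of equal direction count as branches at their common point of $C$. This finds a copy that no undetached copy joins from the left.

Push it to the left: keep its start, move each bend by $\eps$ along the bisector of the angle on its left, and move its end by $\eps$ along $C$. For small $\eps$ the new polyline runs strictly to the left of the old one, so it misses the undetached copies. It misses $\Gamma_H$ and the detached copies because the old one did, always excepting the start. At the end, assign the polylines at each corner to its edges in the order of the embedding. \qed
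\end{proof}

Being disjoint, the stubs reach $C$ in the cyclic order in which they leave $H$.

\begin{lemma}\label{l:draw}
If $f$ has a spanning route tree of depth $k$, then the part of $G$ in $f$ can be drawn in $f$ with at most $k+1$ bends per edge.
\end{lemma}

\begin{proof}
Draw the stubs. If $f$ is bounded, subdivide each edge that has a stub at the end of that stub. Join the new vertices, with dummy vertices on $C$ if there are fewer than three, into a convex polygon inscribed in $C$. Draw the rest inside it by Theorem~\ref{t:tutte} and erase the polygon. The only new bends are those on $C$.

Now let $f$ be the outer face. We ignore the contents of the other faces and place the vertices one by one. Let $U$ be the set of placed vertices, initially $V(H)$. At all times $G[U]$ is connected and drawn, and the unplaced vertices belong to its outer face. Every edge leaving $U$ has a stub that ends in a ray. These rays have distinct directions, and the picture is crossing-free and respects the embedding. Each step will bend the stubs that lead to the new vertex once, and will start straight stubs for its other edges. This gives the bound.

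\emph{Choosing the vertex.} In the embedding of $G$, contract $G[U]$ with its inner faces to a vertex $z$. A \emph{lens} of $v$ is a bounded open region enclosed by two parallel edges $zv$. We claim that some neighbor $v$ of $z$ has no vertex in any of its lenses. If there are lenses that contain vertices, take one with the fewest, say a lens of $w$. As $w$ is not a cut vertex of $G$, this lens contains a neighbor $v$ of $z$. The lenses of $v$ lie inside it and omit $v$, so they contain no vertex. This proves the claim.

The edges $e_1,\dots,e_m$ between $z$ and $v$ are therefore consecutive at both ends. Number them counterclockwise at $z$ so that $e_i$ and $e_{i+1}$ bound a lens for each $i<m$. Rotate the axes so that their rays have directions
\[
-\pi<\theta_1<\dots<\theta_m<\pi,\qquad \theta_1=-\theta_m .
\]
No other ray has its direction in $[\theta_1,\theta_m]$.

\emph{Placing the vertex.} Consider first a model in which all rays start at the origin $o$, and put $v=(1,0)$. Fix $\delta>0$ with $(1+\delta)\theta_m<\pi$. Let $a_i$ be the point on the ray of $e_i$ for which the triangle $ova_i$ has angle $\delta|\theta_i|$ at $v$; if $\theta_i=0$, let $a_i=(1/2,0)$. Replace this ray by the path $oa_iv$. On each side of $ov$ the triangles are nested, since both base angles grow with $|\theta_i|$. Hence the paths do not cross, and they stay in the sector $[\theta_1,\theta_m]$. For the other edges of $v$, draw rays from $v$ in the order of the embedding, with distinct directions so close to $0$ that they meet nothing else.

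In the actual drawing the ray of $e_i$ starts at some point $q_i$. Put $v$ at $(\lambda,0)$, bend $e_i$ towards $v$ at $q_i+\lambda a_i$, and start the new rays at $v$. Scaled by $1/\lambda$, this picture tends to the model as $\lambda\to\infty$, and the old drawing without its rays shrinks to $o$. In the model the links at $v$ avoid $o$ and cross nothing. So for large $\lambda$ they cross nothing in the actual drawing. The rotation at $v$ is correct and its lenses are drawn as bounded regions, so the embedding is respected, outer face included. \qed
\end{proof}

\section{Bounds for a single face}\label{s:bounds}

\subsection{Faces that force many bends}

The next two lemmas, proved in the appendix, show what we have to aim for. In both, $h$ and $\beta$ are the largest size and the largest star complexity of a face of $\Gamma_H$.

\begin{lemma}\label{l:zigzag}
For each $m\ge1$ there is an instance with $h=2m+4$ in which every extension has an edge with at least $m$ bends.
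\end{lemma}

\begin{lemma}\label{l:fork}
For each $k\ge1$ there is an instance with $h=12\cdot2^k-2$ and $\beta\le k$ in which every extension has an edge with at least $2k+1$ bends.
\end{lemma}

\subsection{Route trees of small depth}

The first tree follows the boundary of the face.

\begin{lemma}\label{l:half}
A face of size $h$ has a spanning route tree of depth at most $\lfloor h/2\rfloor-1$.
\end{lemma}

\begin{proof}
Start with straight routes from three corners. In a bounded face, take a triangle of a triangulation and a center inside it. In the outer face, take three vertices of the convex hull of $\Gamma_H$ and the rays pointing away from an interior point of the hull. Along the boundary walk, every corner is at most $\lceil(h-3)/2\rceil=\lfloor h/2\rfloor-1$ steps from one of the three. If the hull is a segment, we use the two rays that prolong it, and the same bound holds.

Add the other corners in order of this distance, maintaining that the first link of a route meets other routes only at its far end. Let $c'$ be next to a corner $c$ that is one step closer, and let $cx$ be the first link of the route of $c$. The angle between $cx$ and the edge $cc'$, inside the corner $c$, is less than $2\pi$. Choose $y$ on its bisector, close to $c$. Both half-angles are less than $\pi$, so the segments $c'y$ and $yx$ run alongside $c'c$ and $cx$ and cross nothing. (If $x=\infty$, then $yx$ is the ray parallel to $cx$.) Adding them gives $c'$ a route with at most one bend more than that of $c$. \qed
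\end{proof}

The second tree is built by halving.

\begin{lemma}\label{l:log}
A face of size $h$ and star complexity $\beta$ has a spanning route tree of depth at most $\beta+\lceil\log_2 h\rceil-1$.
\end{lemma}

\begin{proof}
Fix a center $p$ and, for each corner, a route with at most $\beta$ bends. If the face is bounded, a triangulation shows that some corner $c_0$ sees $p$, and we take the segment $c_0p$ as its route. If it is the outer face, let $c_0$ be the outward corner at a vertex of the convex hull of $\Gamma_H$. In this case we may assume that all bends lie in the hull, since at its first bend outside the hull a route can go straight on instead.

\emph{Descents.} Let $A$ be the union of these routes. The \emph{rank} of a link is the number of links after it on its route. The \emph{level} $d(x)\le\beta$ of a point $x\in A$ is the least rank of a link containing $x$. The \emph{descent} from $x$ follows such a link forwards to the first point of smaller level, and repeats. That point exists if $d(x)>0$, because the end of the link has smaller level. At level $0$ the descent follows its link to $p$. Along a descent the level never rises, and it drops at every bend. So a descent is simple, and if it visits $x$ before $y$, then
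\begin{equation}\label{e:descent}
\text{it has at most } d(x)-d(y) \text{ bends between } x \text{ and } y.
\end{equation}

We grow a route tree in rounds $r=0,1,\dots$ For a point $x$ of the tree let $t(x)$ be the number of bends after $x$ on the way to $p$. We maintain that after round $r$
\begin{equation}\label{e:inv}
t(x)\le d(x)+r\qquad\text{for all points $x\in A$ on the tree.}
\end{equation}

\emph{Round $0$.} Take the descent $D$ from the corner $\lfloor h/2\rfloor$ steps after $c_0$, and a straight route from $c_0$. In a bounded face the latter is $c_0p$. If $D$ meets it, then $D$ has reached level $0$ and runs along it to $p$. In the outer face we take a ray that misses $D$. One exists because the rays from $c_0$ that leave the hull at once fill an angle greater than $\pi$. They can meet only the last link of $D$, which blocks an angle less than $\pi$. In both cases \eqref{e:inv} follows from \eqref{e:descent}.

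\emph{Round $r\ge1$.} A \emph{gap} is a maximal run of consecutive corners that are not yet in the tree. For each gap, follow the descent from a middle corner up to its first point $y$ on the old tree, possibly $y=p$, and add this piece. The path in the old tree between the two corners next to a gap cuts the disc in two and separates that gap from all others. Hence the new pieces are disjoint except for their last points, and we again have a route tree. For $x$ on the piece that ends at $y$, allowing for one bend at $y$,
\[
t(x)\;\le\;\bigl(d(x)-d(y)\bigr)+1+t(y)\;\le\;d(x)+r .
\]

After round $0$ each gap has fewer than $h/2$ corners, so after round $r$ it has fewer than $h/2^{r+1}$. For $r=\lceil\log_2h\rceil-1$ the tree is therefore spanning, and \eqref{e:inv} bounds its depth by $\beta+r$. \qed
\end{proof}

\section{Extending a connected subgraph}\label{s:main}

We now obtain the theorem of Mchedlidze and Urhausen~\cite{MU}, with integer bounds.

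\begin{theorem}\label{t:main}
Let $H$ be an induced connected subgraph of a plane graph $G$, and let $h$ and $\beta$ be the largest size and the largest star complexity of a face of $\Gamma_H$. Then $(G,\Gamma_H)$ has an extension in which each edge has at most
\[
\min\{\lfloor h/2\rfloor,\ \beta+\lceil\log_2h\rceil\}\;\le\;\min\{h/2,\ \beta+\log_2(h)+1\}
\]
bends. This is tight up to an additive constant: for each of the two terms on the left there are instances, with $h$ arbitrarily large, that force an edge with at least that many bends minus $3$.
\end{theorem}

\begin{proof}
Every vertex and edge outside $H$ lies in one face of $\Gamma_H$, so the faces can be filled independently. In each face, apply Lemma~\ref{l:draw} to the shallower of the trees from Lemmas~\ref{l:half} and~\ref{l:log}.

The instances of Lemma~\ref{l:zigzag} force $h/2-2$ bends. Those of Lemma~\ref{l:fork} force $2k+1$ bends and have $\beta+\lceil\log_2h\rceil\le2k+4$. \qed
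\end{proof}

\section{Conclusion}

Each part of the bound $\beta+\log_2(h)+1$ has one source in this proof: $\beta$ pays for descending through the levels, $\log_2 h$ for the rounds of halving, and the last bend for attaching the rest of the graph. The halving depends on the face being a disc, which any path between two corners separates. It would be interesting to know what can replace it for faces with holes, which arise when $H$ is disconnected.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{l:zigzag}}

Let $a_0=(0,2)$, and for $1\le i\le m$ let
\[
a_i=(i,\,2(-1)^i+1),\qquad b_i=(i,\,2(-1)^i-1).
\]
For large $M$ put $u=(m+1,M)$, $z=(-M,0)$ and $w=(m+1,-M)$. Let $\Gamma_H$ be the simple polygon $a_0a_1\dots a_m\,u\,z\,w\,b_m\dots b_1$, which has $2m+4$ vertices. It is a triangle into which the outer face reaches along a zigzag corridor. The cross-sections $a_ib_i$ of the corridor lie alternately below and above the $x$-axis. To obtain $G$, add a vertex $v$ adjacent to $a_0$ and $a_1$, and let the cycle $a_0va_1$ bound the outer face.

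In an extension this cycle encloses $u$ and $w$. Thus the path $a_0va_1$ leaves the corridor and, outside it, visits both sides of the $x$-axis. In order, it therefore passes through $a_0$, the cross-sections $1,\dots,m$, a point on the side of the axis opposite to cross-section $m$, and the cross-sections $m,\dots,1$. These $2m+2$ visits alternate between the two sides. A link crosses the axis at most once, so the path has at least $2m+1$ links. One of its two edges has at least $m+1$ links, and hence at least $m$ bends. \qed

\subsection*{Proof of Lemma~\ref{l:fork}}

\paragraph{The instance.}
A \emph{fork} is a similar copy of the following set: the solid triangle with vertices $(1,0)$, $(3,0)$, $(2,1)$, a stem from $(1,0)$ to $o=(0,0)$, and two arms from $(2,1)$ to $a=(3,2)$ and $b=(1,2)$. We call $o,a,b$ its \emph{terminals}, and use these coordinates in every fork. The paths
\begin{equation}\label{e:paths}
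a\to(1,0)\to o\qquad\text{and}\qquad b\to(3,0)\to o
\end{equation}
lie in the fork, and their first links cross at $(2,1)$.

Let $S_1$ be this fork. Form $S_{j+1}$ from $S_1$ by attaching a small copy of $S_j$, by its point $o$, at each of $a$ and $b$, with its stem prolonging the arm. If the copies are small enough, they meet the rest only at the point of attachment, and $S_j\setminus\{o\}\subset(0,4)\times(-4,4)$ for all $j$. The set $S_k$ has $2^k-1$ forks and $2^k$ free arm ends, which we call \emph{tips}.

Translate $S_k$ by $(-5,0)$ and prolong its stem to $(-6,0)$. Let $S$ be the union of this set, its mirror image in the $y$-axis, and the complement of the open square $(-6,6)^2$. The complement of $S$ is a polygonal region. Its corners are the $2^{k+1}$ tips, five more for each fork (three of them at $(2,1)$), and eight on the square. This makes $12\cdot2^k-2$ in all. Keep the tips fixed and move every other corner by $\eps$ along its bisector into the region. For small $\eps$ we get a simple polygon $P$. Its exterior contains $S$, apart from the tips, and shrinks to $S$ as $\eps\to0$.

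Let $\Gamma_H$ be $P$ with its interior triangulated. To obtain $G$, add a vertex $v$ in the outer face, adjacent to all tips. Then $h=12\cdot2^k-2$.

The inner faces have star complexity $0$. In the outer face, a tip reaches $\infty$ along the paths~\eqref{e:paths}, with one bend in each of $k$ forks. Each of the five other vertices at a fork sees the point $(2,0)$ of that fork, bends there towards $o$, and continues in the same way. The eight remaining vertices have horizontal rays. Hence $\beta\le k$.

\paragraph{Each fork costs two bends.}
The \emph{gate} at a terminal is the short segment through it that crosses the corridor perpendicularly to $S$. The gate at a tip is the tip itself. The gate at the point $o$ of a fork cuts off a bounded part of the exterior of $P$, which we say lies \emph{behind} it.

We claim that for small $\eps$ the following holds in every fork. If two polylines behind the gate at $o$ lead to it from the gates at $a$ and $b$, respectively, and each has at most one bend, then they cross.

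Otherwise one fork has counterexamples for a sequence $\eps\to0$. A subsequence converges to two polylines in $S$, from $a$ and $b$ to $o$, each with at most two links. Near a terminal, $S$ is contained in a line that passes through neither of the other two terminals. So each limit has exactly two links, which lie on these lines, and the limits are the paths~\eqref{e:paths}. Their first links cross transversally at an interior point of both. The same is then true of all nearby polylines, a contradiction.

\paragraph{Counting bends.}
Fix such an $\eps$ and any extension. By symmetry, assume that $v$ has a nonnegative $x$-coordinate, and consider the left copy of $S_k$. For every copy of $S_j$ in it, we show by induction on $j$ that some edge from one of its tips has at least $2j$ bends before it first reaches the gate at its point $o$. For $j=0$ the copy is a single tip and there is nothing to prove. For $j\ge1$ take such edges for the two copies of $S_{j-1}$ attached at $a$ and $b$. Their parts between the first visit to the gate at $a$, respectively $b$, and the first visit to the gate at $o$ do not cross. By the claim one of these parts has at least two bends, which completes the induction.

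Thus some edge has at least $2k$ bends before it first reaches the gate at $(-5,0)$. It arrives there moving to the left, so it needs one more bend to get to $v$. \qed

\end{document}
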